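\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\wA}{\widetilde A}

\begin{document}

\title[Cyclic covers, Aomoto complexes and integral cohomology]{Cyclic covers, Aomoto complexes and integral cohomology of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology ring, together with the action of the deck group, of a cyclic $N$-fold cover of the complement of an essential complex hyperplane arrangement under the Cohen--Dimca--Orlik condition. Below the top degree it is the Orlik--Solomon algebra with one class $\omega/N$ adjoined, and in the top degree it is a sum of trivial and regular representations. In particular it is torsion-free, as conjectured by W.~Xie, and is determined combinatorially. We also characterise the cyclic covers whose cohomology has this form. The results apply to the Milnor fibre of any essential arrangement with a prime number of hyperplanes.
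\end{abstract}

\maketitle

\section{Introduction}

By the classical results of Arnold, Brieskorn, Orlik and Solomon the integral cohomology ring of the complement of a complex hyperplane arrangement has no torsion and can be read off from the intersection lattice \cite{OT}. The finite covers of the complement, of which the Milnor fibre is the main example, are understood much less. Their homology may have torsion. This was shown by Cohen, Denham and Suciu \cite{CDS} for the Milnor fibres of multiarrangements, by Denham and Suciu \cite{DS} for the usual Milnor fibres, and by Yoshinaga \cite{Y} already for the first homology group.

With complex coefficients there is a well-known sufficient condition for a cover to have no new cohomology below the top degree. It is due to Cohen, Dimca and Orlik \cite{CDO} and can be described as follows.

Let $\cA$ be a finite set of hyperplanes in $\PP^n=\C\PP^n$, $n\ge1$, and let $M$ be its complement. We always assume that $\cA$ is {\it essential}, which means that the hyperplanes have no common point. An essential affine arrangement in $\C^n$ is included by adding the hyperplane at infinity. An {\it edge} is a non-empty intersection $X$ of some hyperplanes of $\cA$. It is called {\it dense} if the hyperplanes containing $X$ form an irreducible arrangement; in particular, the hyperplanes themselves are dense edges.

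The group $H_1(M,\Z)$ is generated by the meridians $\gamma_H$, $H\in\cA$, with the single relation $\sum\gamma_H=0$. A connected cyclic cover
$$
\pi: M_N\to M
$$
of degree $N\ge2$ corresponds to an epimorphism $\rho:H_1(M,\Z)\to\Z/N$. Let us lift $\rho$ to a class $\omega\in H^1(M,\Z)$ and put
$$
a_H=\omega(\gamma_H),\qquad a(X)=\sum_{H\supset X}a_H .
$$
A rank one local system satisfies the {\it CDO-condition} along $H_0\in\cA$ if for every dense edge $X\subset H_0$ the product of its monodromies around the hyperplanes containing $X$ is not $1$. Its complex cohomology then vanishes in degrees less than $n$ \cite{CDO}. By the CDO-condition for the cover $M_N$ we mean this condition for all non-trivial characters of $\Z/N$, or equivalently
\begin{equation}\label{cdo}
\gcd(a(X),N)=1\quad\text{for all dense edges } X\subset H_0 .
\end{equation}

The question is what happens over the integers. For $N=2$ Sugawara \cite{Su} computed the cohomology of the corresponding $\Z$-local system in the case of complexified real arrangements, and Liu, Maxim and Wang \cite{LMW} extended this to complex arrangements. The passage from this local system to the double cover is explained in \cite{LL}. For general $N$ the strongest result known to us is due to W.~Xie \cite[Theorem 1.6]{X}, who used the chamber cochain complex to prove torsion-freeness for complexified real arrangements. He conjectured that the real structure is not needed \cite[Conjecture 1.9]{X}.

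\medskip

{\bf Conjecture.} {\it For any essential complex arrangement a cyclic cover satisfying the CDO-condition has torsion-free integral cohomology.}

\medskip

In this paper we prove the conjecture and find the whole cohomology ring. It is enough to assume the following weaker form of (\ref{cdo}), in which the hyperplane may depend on the prime:
\begin{equation}\label{cdop}
\begin{gathered}
\text{for every prime } p\mid N \text{ there is } H_p\in\cA \text{ such that}\\
p\nmid a(X)\ \text{ for all dense edges } X\subset H_p .
\end{gathered}
\end{equation}
Let $A=H^*(M,\Z)$ be the Orlik--Solomon algebra. Since $\omega^2=0$, the lattice
\begin{equation}\label{tildeA}
\wA=A+\frac{\omega}{N}A\ \subset\ A\otimes\Q
\end{equation}
is a graded ring, which does not depend on the choice of the lift $\omega$. We show that under condition (\ref{cdop})
$$
H^i(M_N,\Z)\cong\wA^i,\quad i<n,\qquad
H^n(M_N,\Z)\cong\Z[G]^{\,c}\oplus\Z^{\,b_n-c},
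$$
where $G$ is the deck group, $b_i$ are the Betti numbers of $M$ and $c=|\chi(M)|$ (see Theorem \ref{main} and Corollary \ref{conj} below).

Instead of chambers we use the minimality of $M$ \cite{DP,R}. It allows one to divide the differential of the twisted cochain complex by $t-1$, and the value of the quotient at $t=1$ is the differential of the Aomoto complex. This linearisation goes back to Cohen and Orlik \cite{CO} and was developed for the study of cyclic covers by Papadima and Suciu \cite{PS}. Our main observation is that the divided complex splits over the ring $\Z[t]/(1+t+\dots+t^{N-1})$.

In Section 2 we deduce from (\ref{cdop}) two vanishing statements over arbitrary fields, and in Section 3 we combine them to get the splitting. The cohomology ring is computed in Section 4, where we also show that these two statements are necessary for such an answer. The last two sections are about the Milnor fibres and some remaining questions.

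\section{Dense edges and nonresonant covers}

For a field $k$ and $\zeta\in k^*$ denote by $k_\zeta$ the rank one local system on $M$ with monodromy $\zeta^{\omega(\gamma)}$ along a loop $\gamma$. Recall that the {\it Aomoto complex} $(A\otimes k,\omega)$ is the algebra $A\otimes k$ with the differential given by multiplication by $\omega$.

We call the cover $M_N$ {\it nonresonant} if the following two properties hold:
\begin{itemize}
\item[(N1)] $H^i(M,k_\zeta)=0$ for $i<n$, for every field $k$ and every $\zeta\in k$ with $\zeta^N=1$, $\zeta\ne1$;
\item[(N2)] $H^i(A\otimes\F_p,\omega)=0$ for $i<n$ and every prime $p\mid N$.
\end{itemize}

\begin{thm}\label{vanish}
Any cyclic cover satisfying condition (\ref{cdop}) is nonresonant.
\end{thm}

The proof of (N1) is the argument of \cite{CDO}, which works over any field. The proof of (N2) is a variant of Yuzvinsky's argument \cite{Yuz}; for real arrangements this vanishing was established by Bailet and Yoshinaga \cite{BY}. We give both proofs, since it is essential for us to allow positive characteristic.

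\begin{proof}
To prove (N1) choose a prime $p$ dividing the order of $\zeta$ and put $H_0=H_p$. Then $\zeta^{a(X)}\ne1$ for all dense edges $X\subset H_0$. Consider the inclusions
$$
j:M\to U=\PP^n\setminus H_0,\qquad \iota:U\to\PP^n .
$$

The stalk of $R\iota_*Rj_*k_\zeta$ at a point $x\in H_0$ is the twisted cohomology of the complement of the central arrangement formed by the hyperplanes through $x$. Decompose this arrangement into a product of irreducible ones. The factor containing $H_0$ corresponds to a dense edge $X\subset H_0$. The complement of this factor splits off a copy of $\C^*$, along which the monodromy is $\zeta^{a(X)}\ne1$. By the K\"unneth formula the stalk is zero. Therefore
$$
H^i(M,k_\zeta)=H^i_c(U,Rj_*k_\zeta).
$$
Since $j$ is an affine open embedding, $Rj_*k_\zeta[n]$ is a perverse sheaf. By Artin's vanishing theorem, valid for any field of coefficients, a perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees (see \cite[Section 5.2]{D}). This gives (N1).

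To prove (N2) fix $p$ and again put $H_0=H_p$. Let $\cL$ be the intersection lattice of the corresponding central arrangement in $\C^{n+1}$. It is ordered by reverse inclusion, and its maximal element $\hat1$ has rank $n+1$. Let $O$ be the Orlik--Solomon algebra of this central arrangement over $\F_p$, with the generators $e_H$. We have the Brieskorn decomposition
$$
O=\bigoplus_{Z\in\cL}O_Z,\qquad e_HO_Z\subset O_{Z\vee H},
$$
where $O_Z$ lies in degree $\operatorname{rank}Z$ (see \cite{OT}). The central complement is $M\times\C^*$ and $\omega=\sum a_He_H$ is pulled back from $M$, so
$$
H^i(O,\omega)\cong H^i(A\otimes\F_p,\omega)\oplus H^{i-1}(A\otimes\F_p,\omega).
$$
Thus it is enough to show that $H^i(O,\omega)=0$ for $i<n$.

For $Y\ge H_0$ put
$$
\omega_Y=\sum_{H\le Y}a_He_H,\qquad
O_{\le Y}=\bigoplus_{Z\le Y}O_Z,\qquad
P_Y=\bigoplus_{Z\vee H_0=Y}O_Z .
$$
Multiplication by $e_H$ preserves $P_Y$ if $H\le Y$, and otherwise maps it to $P_{Y\vee H}$ with $Y\vee H>Y$. Hence $(P_Y,\omega_Y)$ is a subcomplex of $(O_{\le Y},\omega_Y)$, and the quotient has a filtration with the graded pieces $(P_{Y'},\omega_{Y'})$, where $H_0\le Y'<Y$.

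If $Y\ne\hat1$ then the complex $(O_{\le Y},\omega_Y)$ is acyclic. Indeed, $O_{\le Y}$ is the tensor product of the Orlik--Solomon algebras of the irreducible factors of the arrangement $\{H: H\le Y\}$. The factor containing $H_0$ corresponds to a dense edge $X\subset H_0$. Let $\partial$ be the odd derivation with $\partial e_H=1$ for the hyperplanes of this factor and $\partial e_H=0$ for the others. Then
$$
\partial\,\omega_Y+\omega_Y\,\partial=a(X)\ne0\quad\text{in }\F_p .
$$

By induction on the rank it follows that $P_Y$ is acyclic for all $Y\ne\hat1$. So $O=O_{\le\hat1}$ has the same cohomology as its subcomplex $P_{\hat1}$. If $Z\vee H_0=\hat1$ then $\operatorname{rank}Z\ge n$, so $P_{\hat1}$ vanishes in degrees less than $n$. This proves (N2).
\end{proof}

\section{Cyclotomic local systems and the divided complex}

By the theorem of Dimca and Papadima \cite{DP} and Randell \cite{R}, the space $M$ is homotopy equivalent to an $n$-dimensional CW-complex with exactly $b_i$ cells of dimension $i$. Its integral cochain complex is $A$ with zero differential.

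Let $\Lambda=\Z[t,t^{-1}]$. Any $\Lambda$-module $W$ defines a local system on $M$, in which a loop $\gamma$ acts by $t^{\omega(\gamma)}$. Its cohomology is computed by the cellular complex $C\otimes_\Lambda W$, where
$$
C^i=A^i\otimes\Lambda .
$$
The differential $\delta$ of $C$ vanishes at $t=1$, so we can write
\begin{equation}\label{divide}
\delta=(t-1)\,d,\qquad d^2=0 .
\end{equation}
We call $(C,d)$ the {\it divided complex}. The operator $d|_{t=1}$ is the connecting homomorphism for the extension of local systems
$$
0\to\Z\xrightarrow{\,t-1\,}\Lambda/(t-1)^2\to\Z\to0 .
$$
The class of this extension is $\pm\omega$, so up to a sign $d|_{t=1}$ is multiplication by $\omega$ (see \cite{CO,PS}).

Introduce the element $\nu=1+t+\dots+t^{N-1}$ and the ring
$$
S=\Lambda/(\nu).
$$
It is a free abelian group of rank $N-1$, and $S/(t-1)=\Z/N$. In particular, $t-1$ divides $N$ in $S$ and is not a zero divisor. Define the integers $\beta_0,\dots,\beta_n$ and $c$ by
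$$
\beta_0=0,\qquad \beta_{i+1}=b_i-\beta_i,\qquad c=b_n-\beta_n=(-1)^n\chi(M).
$$

\begin{lem}\label{split}
If the cover $M_N$ is nonresonant, then there are decompositions into free $S$-modules
$$
C^i\otimes_\Lambda S=B^i\oplus E^i,\qquad i=0,\dots,n,
$$
such that $dB^i=0$ and $d:E^i\to B^{i+1}$ is an isomorphism for $i<n$. The rank of $B^i$ is $\beta_i$ and the rank of $E^n$ is $c$.
\end{lem}

\begin{proof}
Let $k$ be the residue field of a maximal ideal of $S$ and let $\zeta\in k$ be the image of $t$, so that $\nu(\zeta)=0$. We claim that $(C\otimes_\Lambda k,d)$ is exact in degrees less than $n$. If $\zeta\ne1$ then $\zeta^N=1$ and $d=(\zeta-1)^{-1}\delta$, so this is (N1). If $\zeta=1$ then $N=\nu(1)=0$ in $k$. In that case the characteristic of $k$ divides $N$ and we have the Aomoto complex, so this is (N2).

Now put $B^0=0$, $E^0=C^0\otimes_\Lambda S$, and suppose that for some $i<n$ we have constructed $B^i$ and $E^i$, with $B^i$ being the image of $d$. By the claim the map
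$$
d:E^i\to C^{i+1}\otimes_\Lambda S
$$
is injective modulo every maximal ideal. By Nakayama's lemma its transpose is surjective, so the map is a split injection. Let $B^{i+1}$ be its image and let $E^{i+1}$ be a complement.

The module $E^{i+1}$ is stably free. Over a commutative Noetherian ring of Krull dimension one, such as $S$, finitely generated stably free modules are free. In rank at least two this is Bass's cancellation theorem \cite{B}, and in rank one it follows by taking the top exterior power. This completes the induction step. The ranks satisfy the recursion defining $\beta_i$ and $c$.
\end{proof}

As a first consequence we have the cohomology with cyclotomic coefficients.

\begin{thm}\label{cyclo}
Let $M_N$ be nonresonant and let $W$ be either $S$, or the ring $\Z[\zeta]$ with $t$ acting by a complex root of unity $\zeta\ne1$, $\zeta^N=1$. Then
$$
H^i(M,W)\cong\big(W/(t-1)W\big)^{\beta_i},\quad i<n,
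$$
$$
H^n(M,W)\cong\big(W/(t-1)W\big)^{\beta_n}\oplus W^{c}.
$$
Moreover, for the ring $\wA$ given by (\ref{tildeA}) we have
\begin{equation}\label{index}
\wA^i/A^i\cong(\Z/N)^{\beta_i},\qquad i=0,\dots,n .
\end{equation}
\end{thm}

\begin{proof}
In both cases $W$ is a quotient ring of $S$, in which $t-1$ is not a zero divisor. By (\ref{divide}) and Lemma \ref{split} the complex $(C\otimes_\Lambda W,\delta)$ is the direct sum of $E^n\otimes_SW$, placed in degree $n$, and of the complexes
$$
B^i\otimes_SW\xrightarrow{\,t-1\,}B^i\otimes_SW,\qquad i=1,\dots,n,
$$
placed in degrees $i-1$ and $i$. This gives the first two formulas.

Multiplication by $N$ identifies $\wA^i/A^i$ with the image of $\omega A^{i-1}$ in $A^i/NA^i$. This is the image of $d$ modulo $t-1$, which by Lemma \ref{split} equals $B^i/(t-1)B^i\cong(\Z/N)^{\beta_i}$.
\end{proof}

For $N=2$ we have $S=\Z$ with $t=-1$. In this case Theorems \ref{vanish} and \ref{cyclo} give the result of \cite{Su,LMW}.

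\section{Cohomology ring of the cover}

Let us identify the group ring $\Z[G]$ of the deck group with $R=\Lambda/(t^N-1)$, so that
$$
H^*(M_N,\Z)=H^*(M,R).
$$
The pull-back $\pi^*$ is induced by the map $\Z\to R$, $1\mapsto\nu$, and the transfer $\tau:H^*(M_N,\Z)\to A$ is induced by the augmentation $R\to\Z$. They satisfy the standard relations
\begin{equation}\label{transfer}
\tau\pi^*=N,\qquad \pi^*\tau=\nu,\qquad \tau(x\cdot\pi^*a)=\tau(x)\,a .
\end{equation}

The class $\omega$ takes values divisible by $N$ on the fundamental group of $M_N$. Hence there is a unique $\xi\in H^1(M_N,\Z)$ such that
$$
\pi^*\omega=N\xi .
$$
Since $A$ is torsion-free, (\ref{transfer}) implies that $\pi^*$ is injective and $\tau\xi=\omega$.

For a nonresonant cover formula (\ref{index}) and the theorem on elementary divisors show that $\wA^n$ has a basis $u_1,\dots,u_{b_n}$ such that
$$
u_1,\dots,u_c,\ Nu_{c+1},\dots,Nu_{b_n}
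$$
is a basis of $A^n$. We call such a basis {\it adapted}.

\begin{thm}\label{main}
Let $M_N$ be a nonresonant cyclic cover. Then $\pi^*$ extends to an embedding of graded rings
$$
\wA\hookrightarrow H^*(M_N,\Z),\qquad \omega/N\mapsto\xi,
$$
which is an isomorphism in degrees less than $n$. The group $G$ acts trivially on its image. For any adapted basis of $\wA^n$ there are classes $h_1,\dots,h_c\in H^n(M_N,\Z)$ such that $\nu h_j=u_j$ and
\begin{equation}\label{top}
H^n(M_N,\Z)=\bigoplus_{j\le c}\Z[G]\,h_j\ \oplus\ \bigoplus_{j>c}\Z\,u_j,
\end{equation}
where each $\Z[G]\,h_j$ is a free module of rank one.
\end{thm}

\begin{proof}
Consider the exact sequence of local systems
$$
0\to\Z\xrightarrow{\,\nu\,}R\to S\to0 .
$$
Since $\pi^*$ is injective in all degrees, the long exact sequence breaks up into the short ones
\begin{equation}\label{ses}
0\to A^i\xrightarrow{\,\pi^*\,}H^i(M_N,\Z)\to H^i(M,S)\to0 .
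\end{equation}
Let $K^i\subset H^i(M_N,\Z)$ be the preimage of the torsion subgroup of $H^i(M,S)$. By Theorem \ref{cyclo}
\begin{equation}\label{K}
K^i/\pi^*A^i\cong(\Z/N)^{\beta_i}
\end{equation}
for all $i\le n$. Moreover, $K^i=H^i(M_N,\Z)$ for $i<n$, and $H^n(M_N,\Z)/K^n\cong S^c$.

We are going to identify $K^i$ by counting. Define
$$
\varphi=\frac1N\,\tau:\ K^i\to A^i\otimes\Q .
$$
For $a\in A^{i-1}$ the class $\xi\cdot\pi^*a$ belongs to $K^i$, because $N\xi\cdot\pi^*a=\pi^*(\omega a)$. By (\ref{transfer})
$$
\varphi\,\pi^*=\mathrm{id},\qquad \varphi(\xi\cdot\pi^*a)=\frac{\omega}{N}\,a .
$$
Thus $\varphi(K^i)$ contains $\wA^i$. By (\ref{index}) and (\ref{K}) the groups $K^i/\pi^*A^i$ and $\wA^i/A^i$ have the same order $N^{\beta_i}$. It follows that $\varphi(K^i)=\wA^i$ and that $\varphi$ induces an isomorphism between these two groups. Since $\varphi$ is also injective on $\pi^*A^i$, it is an isomorphism of $K^i$ onto $\wA^i$.

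In particular, $K^i$ is torsion-free. The quotient $S^c$ is torsion-free too, and hence so is the whole of $H^*(M_N,\Z)$. The map $\varphi^{-1}$ is the restriction to $\wA$ of the ring homomorphism $\pi^*\otimes\Q$, whose image is $G$-invariant. This proves the first part of the theorem.

From now on we identify $K^n$ with $\wA^n$ and write $\mathcal H=H^n(M_N,\Z)$. The augmentation is surjective and our CW-complex has dimension $n$, so $\tau:\mathcal H\to A^n$ is surjective. By (\ref{transfer}) this means that $\nu\mathcal H=A^n$. We also have $\nu\wA^n=N\wA^n$. Therefore multiplication by $\nu$ induces a surjection
$$
\sigma:\ S^c\cong\mathcal H/\wA^n\to A^n/N\wA^n .
$$
The target is a free $\Z/N$-module with the basis $u_1,\dots,u_c$, on which $t$ acts trivially. So $\sigma$ factors through $S^c/(t-1)S^c=(\Z/N)^c$, and by comparing the orders we see that it identifies this group with the target.

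Now note that the reduction $GL_c(S)\to GL_c(\Z/N)$ is surjective. Indeed, $SL_c(\Z/N)$ is generated by the elementary matrices, which can be lifted. If $a,a'$ are positive integers with $aa'\equiv1 \bmod N$, then $a$ lifts to $1+t+\dots+t^{a-1}$. This is a unit, since in $S$
$$
(1+t+\dots+t^{a-1})(1+t^a+\dots+t^{a(a'-1)})=1+t+\dots+t^{aa'-1}=1 .
$$

Consequently there are $h_1,\dots,h_c\in\mathcal H$ which form an $S$-basis of $\mathcal H/\wA^n$ and satisfy $u_j=\nu h_j+Nv_j$ for some $v_j\in\wA^n$. Replacing $h_j$ by $h_j+v_j$, we get $\nu h_j=u_j$. The classes $h_1,\dots,h_c,u_{c+1},\dots,u_{b_n}$ then generate $\mathcal H$ over $R$ and define a surjection
$$
R^{\,c}\oplus\Z^{\,b_n-c}\to\mathcal H .
$$
Both sides are free abelian groups of rank $b_n+(N-1)c$, so this is an isomorphism.
\end{proof}

Since the cohomology vanishes above degree $n$, a product of two classes of positive degree is either zero or is computed in $\wA$. So Theorem \ref{main} describes the whole ring in terms of $A$ and $\omega \bmod N$. Together with Theorem \ref{vanish} this gives the following.

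\begin{cor}\label{conj}
Let $\cA$ be an essential complex arrangement and let $M_N$ be a cyclic cover satisfying (\ref{cdop}), for example one satisfying the CDO-condition (\ref{cdo}). Then the integral homology and cohomology of $M_N$ are torsion-free, so the conjecture is true. The ring $H^*(M_N,\Z)$ with the action of the deck group is determined by the intersection lattice and the residues $\rho(\gamma_H)\in\Z/N$.
\end{cor}

We show now that nonresonance is exactly the condition needed for Theorem \ref{main}.

\begin{thm}\label{converse}
For a connected cyclic cover $M_N$ the following are equivalent:
\begin{itemize}
\item[(a)] $M_N$ is nonresonant;
\item[(b)] $H^*(M_N,\Z)$ is torsion-free and has rank $b_i$ in every degree $i<n$;
\item[(c)] $\dim H^i(M_N,k)=b_i$ for all $i<n$ and all fields $k$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{main}, (a) implies (b), and by the universal coefficient theorem (b) implies (c).

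Assume (c). We may take $k$ to be algebraically closed. Let $q$ be the largest power of the characteristic of $k$ dividing $N$, with $q=1$ in characteristic zero. Then
\begin{equation}\label{sum}
H^i(M_N,k)=\bigoplus_{\zeta^N=1}H^i\big(M,\,k[t]/(t-\zeta)^q\big).
\end{equation}
Let $\mathcal O_\zeta$ be the localisation of $k[t]$ at $t=\zeta$. This is a discrete valuation ring, so the complex $(C\otimes_\Lambda\mathcal O_\zeta,\delta)$ is a direct sum of complexes
$$
\mathcal O_\zeta\xrightarrow{\,(t-\zeta)^s\,}\mathcal O_\zeta,\qquad s\ge0,
$$
and of single copies of $\mathcal O_\zeta$, to which we assign $s=\infty$. In this way each of the $b_i$ generators in degree $i$ has an exponent $s$, and it contributes $\min(s,q)$ to the dimension of the corresponding summand in (\ref{sum}).

For $\zeta=1$ all exponents are positive by (\ref{divide}), so this summand has dimension at least $b_i$. Thus for $i<n$ the other summands vanish. For $\zeta\ne1$ this means that all exponents in degree $i$ are zero, so $H^i(M,k_\zeta)=0$ and we have (N1).

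If the characteristic divides $N$ then $q\ge2$, and for $\zeta=1$ all exponents in degree $i<n$ must be equal to $1$. A summand with $s=1$ becomes acyclic after dividing the differential by $t-1$ and putting $t=1$. Hence the Aomoto complex is exact in degree $i$, which is (N2).
\end{proof}

If (\ref{cdop}) is known only for the edges of small codimension, we still have the answer in the corresponding range of degrees.

\begin{cor}\label{range}
Let $1\le r\le n$. Suppose that for every prime $p\mid N$ there is $H_p\in\cA$ such that $p\nmid a(X)$ for all dense edges $X\subset H_p$ of codimension at most $r$ in $\PP^n$. Then $H^i(M_N,\Z)\cong\wA^i$ for $i<r$, and the groups $H_i(M_N,\Z)$ are torsion-free for $i<r$.
\end{cor}

\begin{proof}
Intersect $\cA$ with a generic $\PP^r\subset\PP^n$. The section is essential, and its dense edges are the sections of the dense edges of $\cA$ of codimension at most $r$. So the induced cover $M'_N$ satisfies (\ref{cdop}). By the Lefschetz theorem for the complements (see \cite{DP}) the inclusion $M\cap\PP^r\to M$ is $r$-connected, and hence so is $M'_N\to M_N$. Both inclusions therefore induce isomorphisms in homology and cohomology in degrees less than $r$. It remains to apply Theorems \ref{vanish} and \ref{main} to $M'_N$.
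\end{proof}

\section{Milnor fibres}

Let now $N=|\cA|$ and let $Q$ be the product of the linear forms defining the hyperplanes. The Milnor fibre
$$
F=\{z\in\C^{n+1}:\ Q(z)=1\}
$$
is the cyclic cover of $M$ with $\rho(\gamma_H)=1$ for all $H$, and its deck group $G$ is generated by the monodromy. In this case $a(X)$ is congruent modulo $N$ to the multiplicity $m(X)$, the number of hyperplanes containing $X$.

\begin{thm}\label{milnor}
Suppose that for every prime $p$ dividing $N=|\cA|$ there is a hyperplane of $\cA$ containing no dense edge of multiplicity divisible by $p$. Then the integral cohomology of the Milnor fibre is torsion-free, and the ring $H^*(F,\Z)$ with the monodromy action is determined by the intersection lattice. As modules over the monodromy group,
$$
H^i(F,\Z)\cong\Z^{b_i},\quad i<n,\qquad
H^n(F,\Z)\cong\Z[G]^{\,c}\oplus\Z^{\,b_n-c}.
$$
In particular, this is true for every essential arrangement with a prime number of hyperplanes.
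\end{thm}

\begin{proof}
The assumption is condition (\ref{cdop}), so we can apply Theorem \ref{main} and Corollary \ref{conj}. For an essential arrangement $1\le m(X)<N$ for all edges, so for prime $N$ the assumption is automatic.
\end{proof}

With complex coefficients vanishing results of this kind go back to Libgober \cite{L}. For the first integral homology in the case of real line arrangements see Williams \cite{W}.

To see that (\ref{cdop}) is indeed weaker than (\ref{cdo}), consider the six lines
$$
z\,x\,(x-z)(x-2z)\,y\,(y-z)=0 .
$$
They have a quadruple point $P_4=(0:1:0)$, a triple point $P_3=(1:0:0)$ and six double points. Every line passes through $P_4$ or $P_3$, so (\ref{cdo}) fails for the Milnor fibre. However, (\ref{cdop}) holds with $H_2=\{y=0\}$ and $H_3=\{x=0\}$. Here $b_1=5$, $b_2=6$ and $c=2$, so
$$
H^1(F,\Z)\cong\Z^5,\qquad H^2(F,\Z)\cong\Z[G]^2\oplus\Z^4,\qquad G=\Z/6 .
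$$
This agrees with $\chi(F)=6\chi(M)=12$.

\medskip

{\bf Remark.} {\it Some assumption on the multiplicities is necessary. Yoshinaga's icosidodecahedral arrangement \cite{Y} consists of $16$ lines, each of which contains a quadruple point, and the first homology of its Milnor fibre has $2$-torsion.}

\section{Concluding remarks}

We have seen that for a cyclic cover the vanishing of the twisted cohomology and of the Aomoto cohomology below the top degree determines the integral cohomology ring completely. By Theorem \ref{converse}, any other combinatorial criterion for (N1) and (N2) would immediately enlarge the class of covers for which this ring is known.

Our method says nothing about the resonant covers. These include the Milnor fibres with non-trivial monodromy below the top degree, for which even the possible eigenvalues are not known in general (see \cite{XYZ} for recent progress on line arrangements).

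We also do not treat non-cyclic abelian covers. The division in (\ref{divide}) is possible only because the augmentation ideal is principal, and it would be interesting to find a replacement for Lemma \ref{split} in that case. Finally, it is natural to ask whether the homotopy type of a nonresonant cover is always that of a minimal CW-complex, as it is for $M$ itself.

\end{document}
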